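# Zeros of Gaussian functions in different Landau levels are correlated at every gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_n$ be the $n$-th normalized covariant derivative of the Gaussian entire function. Abreu and Shirai computed the pair correlation between the zeros of $f_n$ and $f_{n+k}$ at distance zero. They found repulsion for $k=1$, attraction for $k=2$, and no correlation for $k\ge3$. We compute this pair correlation at every distance and show that every gap $k\ge3$ is attractive at short range, with exact order $r^{2k-4}$. We also extend their contact formula from two levels to any finite set of levels. Finally, we prove that the covariance per unit area of the zero counts of $f_n$ and $f_m$ is
$$\frac{\sqrt{nm}}{8\pi^3}\Big(9\log n+\log\frac{m}{m-n+1}+O(1)\Big),$$
uniformly in $1\le n\le m$, and that no level $n\geq1$ is hyperuniform. In particular, the correlation coefficient of the counts at levels $n$ and $2n$ tends to $9/10$.

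## 1. Introduction

Let $\zeta_0,\zeta_1,\dots$ be independent standard complex Gaussians, and put
$$f_0(z)=\sum_{k\ge0}\zeta_k\frac{z^k}{\sqrt{k!}},\qquad f_n=\frac{(\partial_z-\bar z)^nf_0}{\sqrt{n!}},\qquad X_n(z)=e^{-|z|^2/2}f_n(z).$$
Up to a linear change of variable, $|X_n|^2$ is the spectrogram of white noise with the $n$-th Hermite window. We use the constants
$$\lambda_n=\frac{2n^2+2n+1}{2n+1},\quad \alpha_n=\frac{(n+1)(2n^2+4n+1)}{(2n+1)^2},\quad \beta_n=\frac{n(2n^2-1)}{(2n+1)^2},\quad \gamma_n=\frac{2n^2(n+1)^2}{(2n+1)^3}.$$
They satisfy $\lambda_n=\alpha_n+\beta_n$, and they are positive except that $\beta_0=\gamma_0=0$.

The zeros of $f_n$ have intensity $\lambda_n/\pi$ [HKR]. Let $\rho_{n,m}(r)$ be the joint intensity of a zero of $f_n$ and a zero of $f_m$ at distance $r>0$. The pair correlation is $g_{n,m}=\pi^2\rho_{n,m}/(\lambda_n\lambda_m)$.

Let $N_n(R)$ count the zeros of $f_n$ in $\{|z|<R\}$. The total correlation between two levels is
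$$\sigma_{n,m}:=\lim_{R\to\infty}\frac{\operatorname{Cov}(N_n(R),N_m(R))}{\pi R^2}=\delta_{nm}\frac{\lambda_n}{\pi}+\frac{\lambda_n\lambda_m}{\pi^2}\int_{\mathbb C}\big(g_{n,m}(|z|)-1\big)\,dz,\tag{1}$$
where $dz$ is area measure. Convergence is shown in Section 6.

### Previous results

**Different levels.** The main theorem of Abreu and Shirai [AS, Theorem 2.1] determines $g_{n,n+k}(0+)$. It is less than $1$ for $k=1$, greater than $1$ for $k=2$, and equal to $1$ for $k\ge3$. They also prove $g_{n,n+k}(r)\to1$ as $r\to\infty$, without a rate, and describe the formulas at general distances as intractable. The pair $(0,1)$ was studied by Feng [Fe] and by Haimi, Odelius and Romero [HOR]. The latter found the order of the repulsion, also separately for each index of critical point.

**One level.** Bellourak, Meignen, Polisano and Nahon [BMPN] give a double-integral formula for $g_{n,n}(r)$ and compute $g_{n,n}(0+)$. This extends work of Baber [Ba] for $n=1$.

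**Total correlation.** The zeros of $f_0$ are hyperuniform, meaning $\sigma_{0,0}=0$ [FH]. Hence $\sigma_{0,m}=0$ by Cauchy–Schwarz. Feldheim, Haimi, Koliander and Romero [FHKR] proved $\sigma_{1,1}>0$ and verified $\sigma_{n,n}>0$ for $1\le n\le5$ by symbolic computation.

I know of no earlier result on three or more levels, on $\sigma_{n,m}$ for distinct $n,m\ge1$, or on the growth of $\sigma_{n,n}$.

### New results

For $j\ge k\ge0$ define the Laguerre functions
$$d_{jk}(z)=\sqrt{k!/j!}\;z^{j-k}L_k^{(j-k)}(|z|^2)\,e^{-|z|^2/2},\qquad d_{kj}(z)=(-1)^{j-k}\overline{d_{jk}(z)}.\tag{2}$$
Put $d_{jk}=0$ if an index equals $-1$. Let $C=C(r)$ be the real $3\times3$ matrix $(d_{n+i,m+j}(r))_{i,j=-1,0,1}$. With $\Pi=\operatorname{diag}(1,0,1)$ and $M_n(s)=\operatorname{diag}(ins,\,1,\,-i(n+1)s)$, set
$$\Delta(s,t)=\det\begin{pmatrix}\Pi+M_n(s)&M_n(s)C\\ M_m(t)C^{T}&\Pi+M_m(t)\end{pmatrix}=A(s)\big(1-iB_1(s)t+B_2(s)t^2\big).$$
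The determinant has degree at most two in each variable, and the last equality defines $A,B_1,B_2$. Using the principal square root, put
$$\Psi(s)=\frac{B_1(s)^2+2B_2(s)}{A(s)\sqrt{B_1(s)^2+4B_2(s)}}.$$

**Theorem 1 (every distance).**

(a) For $n\ge0$, $m\ge1$ and $r>0$,
$$g_{n,m}(r)=\frac{2}{\pi\lambda_n\lambda_m}\int_0^\infty\frac{\Psi(0)-\operatorname{Re}\Psi(s)}{s^2}\,ds .$$
For $n=0$ this is an elementary function of $r$, namely $g_{0,m}(r)=-i\Psi'(0)/\lambda_m$.

(b) For fixed $n\ge0$ and $k\ge3$, as $r\to0$,
$$g_{n,n+k}(r)=1+\frac{\alpha_n\beta_{n+k}}{\lambda_n\lambda_{n+k}}\,\frac{(n+k-1)!}{(n+1)!\,((k-2)!)^2}\;r^{2k-4}+O(r^{2k-2}).$$
In particular, $g_{n,n+k}(r)>1$ for all sufficiently small $r>0$.

(c) For fixed $n,m\ge0$, as $r\to\infty$,
$$g_{n,m}(r)=1+\frac{\alpha_n\alpha_m}{\lambda_n\lambda_m}\,\frac{r^{2(n+m+2)}e^{-r^2}}{(n+1)!\,(m+1)!}\,\big(1+O(r^{-2})\big).$$

Next, let $S\subset\mathbb N_0$ be finite and nonempty. Let $\rho_S((z_j)_{j\in S})$ be the joint intensity of a zero of $f_j$ at $z_j$ for each $j\in S$. Put
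$$\tau_l=\operatorname{dist}(l,\mathbb N_0\setminus S),\qquad \kappa(S)=\sum_{j\in S}(\tau_j-1).$$
The classical Abel–Goncharov polynomials are defined by $G(x;\emptyset)=1$ and
$$G(x;x_1,\dots,x_p)=\int_{x_1}^xG(t;x_2,\dots,x_p)\,dt.$$
For $u\in\mathbb C^S$, $j\in S$ and $\tau=\tau_j$, set
$$c_j^+=\frac{(j+\tau)!}{j!}\,|G(u_j;u_{j+1},\dots,u_{j+\tau-1})|^2\quad\text{if } j+\tau\notin S,$$
$$c_j^-=\frac{j!}{(j-\tau)!}\,|G(u_j;u_{j-1},\dots,u_{j-\tau+1})|^2\quad\text{if } j-\tau\in\mathbb N_0\setminus S.$$
In the other cases set $c_j^\pm=0$ and omit the corresponding term below.

**Theorem 2 (any number of levels).** For every $u\in\mathbb C^S$,
$$\lim_{\varepsilon\downarrow0}\varepsilon^{-2\kappa(S)}\rho_S(\varepsilon u)=\pi^{-|S|}\;\mathbb E\prod_{j\in S}\Big|\,c_j^+|\zeta_{j+\tau_j}|^2-c_j^-|\zeta_{j-\tau_j}|^2\Big| .$$
The limit is positive for $u$ outside a proper algebraic subset of $\mathbb C^S$.

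The contact values of [AS] are the case $|S|=2$. For example, $S=\{n,n+1\}$ with $n\ge1$ gives $n(n+2)/\pi^2$. The set $S=\{0,1\}$ gives the sharper statement $g_{0,1}(r)\sim\frac{24}{5}r^2$.

A maximal block of $p$ consecutive levels contributes $p(p-1)$ to the exponent $2\kappa(S)$ if it contains $0$, and $2\lfloor(p-1)^2/4\rfloor$ otherwise. Thus the joint intensity of three consecutive levels always vanishes at contact, even though $g_{n,n+1}(0+)\to1$ as $n\to\infty$.

**Theorem 3 (total correlation).**

(a) Uniformly in $1\le n\le m$,
$$\sigma_{n,m}=\frac{\sqrt{nm}}{8\pi^3}\Big(9\log n+\log\frac{m}{m-n+1}+O(1)\Big).$$
In particular, $\sigma_{n,n}=\frac{5}{4\pi^3}\,n\log n+O(n)$.

(b) For each $n\ge1$ there is an explicit $c_n>0$ such that $\sigma_{n,m}=c_n\sqrt m+O_n(1)$ as $m\to\infty$. Together with (a), this gives $\sigma_{n,m}>0$ for all but finitely many pairs $n,m\ge1$.

(c) For every $p\geq 1$, the matrix $(\sigma_{n,m})_{1\le n,m\le p}$ is positive definite. In particular, for every $n\ge1$ the zeros of $f_n$ are not hyperuniform.

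Taking $m=n+\lfloor n^\theta\rfloor$ in (a) gives
$$\lim_{n\to\infty}\frac{\sigma_{n,m}}{\sqrt{\sigma_{n,n}\sigma_{m,m}}}=\begin{cases}1-\theta/10,&0\le\theta\le1,\\[2pt] 9/(10\sqrt\theta),&\theta\ge1.\end{cases}$$
For every fixed gap $k$ the limit is $1$. This includes the gap $k=1$, which is repulsive at contact, and the gaps $k\ge3$, which are neutral at contact.

**Credit for methods.** The Fourier treatment of absolute values in Theorem 1(a) follows Berry and Dennis [BD] and is also used in [BMPN]. Cancellation of the second Wiener chaos and dominance of the fourth are known for random waves [Be, NPR]. The fourth chaos is also the source of the lower bound in [FHKR]. Here we compute the fourth-chaos covariance exactly for all pairs of levels. To do so we pass to centre-of-mass and relative coordinates, the device behind Haldane's pseudopotentials [Ha].

## 2. Preliminaries

Throughout, $K$ denotes an absolute constant that may change from line to line.

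Let $(e_k)$ be the standard basis of $\ell^2(\mathbb N_0)$, with inner product antilinear in the first variable. Let $ae_k=\sqrt k\,e_{k-1}$, and let $D(z)=\exp(za^*-\bar za)$ be the unitary displacement operator. In the Bargmann model,
$$e_k=x^k/\sqrt{k!},\qquad (D(z)f)(x)=e^{zx-|z|^2/2}f(x-\bar z).\tag{3}$$
Write $W(v)=\sum_k\zeta_kv_k$. The following identities are standard; see [AS, Section 4].
$$X_n(z)=W(D(z)e_n),\qquad \mathbb E\big[\overline{X_j(0)}X_k(z)\big]=\langle e_j,D(z)e_k\rangle=d_{jk}(z),$$
$$\int_{\mathbb C}d_{jk}\overline{d_{j'k'}}\,dz=\pi\delta_{jj'}\delta_{kk'}\qquad(j,k,j',k'\geq0),\tag{4}$$
$$\partial D(z)=D(z)(a^*+\bar z/2),\qquad \bar\partial D(z)=-D(z)(a+z/2),\qquad D(z)^*aD(z)=a+z.\tag{5}$$

Up to a phase, $D(z_0+z)$ equals $D(z_0)D(z)$. Also $D(e^{i\theta}z)=e^{i\theta a^*a}D(z)e^{-i\theta a^*a}$. Since the law of $W$ is unitarily invariant, the joint law of the fields $|X_n|$ is invariant under translations and rotations.

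By (5), at a zero of $X_n$ its Jacobian equals
$$J_n=(n+1)|X_{n+1}|^2-n|X_{n-1}|^2 .$$

We use the Kac–Rice formula [AW, Theorems 6.2–6.4 and Proposition 6.5]. It states that for a smooth Gaussian field $Z:\mathbb R^d\to\mathbb R^d$, on an open set where $Z(x)$ is nondegenerate, the zeros have intensity
$$p_{Z(x)}(0)\,\mathbb E\big[|\det Z'(x)|\bigm| Z(x)=0\big].$$
A bounded continuous function of finitely many jointly Gaussian variables may be inserted as a weight. Polynomial weights follow by truncating their positive and negative parts.

Conditioning on $W(v_1)=\dots=W(v_p)=0$ replaces $W(v)$ by $W(Qv)$, where $Q$ is the orthogonal projection onto $\{v_1,\dots,v_p\}^\perp$. In particular it does not increase variances.

Put $\xi_n(z)=(X_{n-1},X_n,X_{n+1})(z)$. When $n=0$, the first entry is an auxiliary independent standard complex Gaussian, which does not enter $J_0$. The vector $(\xi_n(0),\xi_m(r))$ has covariance
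$$\Gamma=\begin{pmatrix}I&C\\C^T&I\end{pmatrix}.$$
For $r>0$ this matrix is positive definite by (3), because a nonzero polynomial times $e^{rx}$ is not a polynomial.

Write $\mathbb E^*$ for expectation given $X_n(0)=X_m(r)=0$. Then
$$\pi^2\rho_{n,m}(r)=\frac{\mathbb E^*|J_n(0)J_m(r)|}{1-d_{nm}(r)^2}.\tag{6}$$

We also need the following estimate.

**Theorem (Koch–Ricci [KR, Theorem 1], dimension $2$, exponent $6$).** Let $L=-\frac12[(\partial_x+iy)^2+(\partial_y-ix)^2]$. If $u\in L^2(\mathbb R^2)$ and $Lu=(2k+1)u$, then $\|u\|_6\le K(2k+1)^{-1/6}\|u\|_2$.

Put $\mathcal D_1=\partial-\bar z/2$ and $\mathcal D_2=\bar\partial+z/2$, so that $L=-(\mathcal D_1\mathcal D_2+\mathcal D_2\mathcal D_1)$. By (5), $\mathcal D_1d_{jk}=\sqrt{k+1}\,d_{j,k+1}$ and $\mathcal D_2d_{jk}=-\sqrt k\,d_{j,k-1}$. Hence $Ld_{jk}=(2k+1)d_{jk}$, and (4) gives
$$\int_{\mathbb C}|d_{jk}|^6\,dz\le \frac{K}{k+1}\qquad(j,k\ge0).\tag{7}$$

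## 3. Proof of Theorem 1(a)

Let $\Lambda>0$ be the conditional covariance of $(X_{n-1}(0),X_{n+1}(0),X_{m-1}(r),X_{m+1}(r))$. Put
$$\Theta=\operatorname{diag}(-ns,(n+1)s,-mt,(m+1)t).$$
In the matrix defining $\Delta$, take the Schur complement with respect to the second and fifth rows and columns. This gives
$$\Delta(s,t)=(1-d_{nm}^2)\det(I-i\Theta\Lambda)=\det\Gamma\cdot\det(\Lambda^{-1}-i\Theta).$$
The formula for the characteristic function of a Gaussian Hermitian form therefore yields
$$\frac{\mathbb E^*e^{isJ_n(0)+itJ_m(r)}}{1-d_{nm}^2}=\frac1{\Delta(s,t)}.\tag{8}$$

A matrix with positive definite Hermitian part is invertible, so $\Delta$ has no zero on $\mathbb R^2$. The coefficient of $t^2$ in $\Delta$ is $m(m+1)\det\Gamma$ times the upper left $2\times2$ minor of $\Lambda^{-1}-i\Theta$. For the same reason it is nonzero for real $s$. Thus $\Delta(s,\cdot)$ has two nonreal roots, and they vary continuously with $s\in\mathbb R$.

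At $s=0$, the matrix $\Theta\Lambda/t$ has one positive and one negative eigenvalue, by Sylvester's law of inertia. So one root lies in the upper half-plane and one in the lower. By continuity this holds for all real $s$. We can therefore write
$$\Delta(s,t)=A(s)(1-ixt)(1+iyt),\qquad \operatorname{Re}x>0,\quad\operatorname{Re}y>0 .$$
Here $x-y=B_1$ and $xy=B_2$, so $x+y$ is the principal square root of $B_1^2+4B_2$.

By (8) and uniqueness of Fourier transforms, the complex measure
$$(1-d_{nm}^2)^{-1}\,\mathbb E^*\big[e^{isJ_n(0)};\,J_m(r)\in dv\big]$$
has density
$$\frac{e^{-v/x}\mathbf 1_{v>0}+e^{v/y}\mathbf 1_{v<0}}{A(s)(x+y)} .$$
Integrating $|v|$ against it gives
$$\frac{\mathbb E^*\big[e^{isJ_n(0)}|J_m(r)|\big]}{1-d_{nm}^2}=\frac{x^2+y^2}{A(s)(x+y)}=\Psi(s).\tag{9}$$

Now insert $|v|=\frac2\pi\int_0^\infty(1-\cos sv)s^{-2}\,ds$, with $v=J_n(0)$, into (6). Tonelli's theorem gives the integral formula. If $n=0$, then $J_0\ge0$ and $\lambda_0=1$, so we may instead differentiate (9) at $s=0$. ∎

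## 4. An expansion uniform in the levels

**Lemma 4.** For all $n,m\ge0$ and $r>0$, we have $\rho_{n,m}(r)\le K(n+1)(m+1)$.

*Proof.* We first bound the denominator in (6). Put $p_j=d_{jn}(r)^2$, so that $\sum_jp_j=1$ and $p_m=d_{nm}^2$. Let
$$T=D(r)^*(a^*a-m)D(r)=a^*a-m+r^2+r(a+a^*).$$
Then
$$b:=\sum_j(j-m)^2p_j=\|Te_n\|^2=(n-m+r^2)^2+(2n+1)r^2 .$$
On the span of $e_{n-1},e_n,e_{n+1}$, the norm of $T$ is at most
$$|n-m+r^2|+1+2r\sqrt{n+2}\le1+4\sqrt b.$$
Hence $\sum_j(j-m)^4p_j=\|T^2e_n\|^2\le(1+4\sqrt b)^2b$. Cauchy–Schwarz over $j\ne m$ gives $b^2\le(1-p_m)(1+4\sqrt b)^2b$, so
$$1-d_{nm}^2\ge\tfrac1{25}\min(1,b).\tag{10}$$

If $n\ne m$, then $b\ge1/4$, as one sees by treating $r^2\ge1/4$ and $r^2<1/4$ separately. The same bound holds if $n=m$ and $(2n+1)r^2\ge1$. Since $\mathbb E^*J_n(0)^2\le K(n+1)^2$, and likewise for $J_m(r)$, the lemma follows in these cases from (6) and Cauchy–Schwarz.

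It remains to treat $n=m$ with $(2n+1)r^2<1$. On the real axis, (5) gives $X_n'=\sqrt{n+1}X_{n+1}-\sqrt nX_{n-1}$. Hence
$$J_n=\operatorname{Re}\Big[X_n'\,\overline{\big(\sqrt{n+1}X_{n+1}+\sqrt nX_{n-1}\big)}\Big].$$
The conditioned field is $W(y(x))$ with $y(x)=QD(x)e_n$. Here $y(0)=y(r)=0$ and
$$\|y''(x)\|\le\|(a^*-a)^2e_n\|\le K(n+1).$$
Taylor's formula gives $\|y'(0)\|,\|y'(r)\|\le Kr(n+1)$. So $\mathbb E^*J_n^2\le Kr^2(n+1)^3$ at both points. By (10), the denominator in (6) is at least $(2n+1)r^2/25$, which finishes the proof. ∎

Let $\nu$ be the standard complex Gaussian measure. On $\mathbb C^3$ define
$$\mu_n(d\xi)=\big|(n+1)|\xi_+|^2-n|\xi_-|^2\big|\;\nu(d\xi_-)\,\delta_0(d\xi_\circ)\,\nu(d\xi_+).$$
Let $\mathcal P_q$ be the space of real polynomials on $\mathbb C^3=\mathbb R^6$ of degree at most $q$ that are orthogonal in $L^2(\nu^{\otimes3})$ to all polynomials of degree less than $q$. Let $h_{n,q}$ be the unique element of $\mathcal P_q$ such that
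$$\int U\,d\mu_n=\int U\,h_{n,q}\,d\nu^{\otimes3}\qquad\text{for all }U\in\mathcal P_q.\tag{11}$$
Put $H_{n,q}(z)=h_{n,q}(\xi_n(z))$.

The measure $\mu_n$ is invariant under rotation of each coordinate, and hence so is $h_{n,q}$. Thus $h_{n,q}=0$ for odd $q$. For even $q$ it is a combination of the orthonormal Laguerre products
$$L_i(|\xi_-|^2)L_j(|\xi_\circ|^2)L_k(|\xi_+|^2),\qquad 2(i+j+k)=q.$$
The coefficient of each product is its $\mu_n$-integral. To compute these integrals we use
$$\sum_kL_k(x)t^k=\frac{e^{-xt/(1-t)}}{1-t},\qquad F(x,y):=\mathbb E\big|x|\zeta_0|^2-y|\zeta_1|^2\big|=\frac{x^2+y^2}{x+y}.$$
The generating function of the coefficients is then
$$\frac{F\big((n+1)(1-t_+),\,n(1-t_-)\big)}{1-t_\circ}=\frac{\lambda_n-\alpha_nt_+-\beta_nt_-+\gamma_n(t_+-t_-)^2+O(|t|^3)}{1-t_\circ}.$$

Write $Y_{jj}=L_2(|X_j|^2)$, and $Y_{jk}=(|X_j|^2-1)(|X_k|^2-1)$ for $j\ne k$. We obtain $H_{n,0}=\lambda_n$ and
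$$H_{n,2}=\sum_{i=-1}^1b_{n,i}\big(|X_{n+i}|^2-1\big),\qquad (b_{n,-1},b_{n,0},b_{n,1})=(\beta_n,-\lambda_n,\alpha_n),$$
$$H_{n,4}=\lambda_nY_{nn}-\alpha_nY_{n,n+1}-\beta_nY_{n-1,n}+\gamma_n\big(Y_{n+1,n+1}+Y_{n-1,n-1}-2Y_{n-1,n+1}\big).\tag{12}$$

Set $T_q(r)=\mathbb E[H_{n,q}(0)H_{m,q}(r)]$. By Wick's formula [Ja], $T_q$ is a homogeneous polynomial of degree $q$ in the entries of $C$, and
$$T_2(r)=\sum_{i,j=-1}^1b_{n,i}\,b_{m,j}\,d_{n+i,m+j}(r)^2.\tag{13}$$

**Proposition 5.** For all $n,m\ge0$ and $r>0$, with $\|\cdot\|$ the Hilbert–Schmidt norm,
$$\big|\pi^2\rho_{n,m}(r)-\lambda_n\lambda_m-T_2(r)-T_4(r)\big|\le K(n+1)(m+1)\,\|C(r)\|^6 .$$

*Proof.* If $\|C\|\ge1/10$, each term on the left is $O((n+1)(m+1))$ by Lemma 4, (12) and (13). This proves the claim in that case.

Now treat $C$ as a free real matrix with $\|C\|\le1/10$. The Gaussian law with covariance $\Gamma$ has density
$$p_C(v)=(\det\Gamma)^{-1}\exp\big(-v^*(\Gamma^{-1}-I)v\big),\qquad v=(\xi,\eta)\in\mathbb C^3\times\mathbb C^3,$$
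with respect to $\nu^{\otimes6}$. Define
$$\Phi(C)=\int p_C\,d(\mu_n\otimes\mu_m).$$
By Kac–Rice, $\pi^2\rho_{n,m}(r)=\Phi(C(r))$.

The operator norm of $\Gamma^{-1}-I$ is at most $1/9$. So all derivatives of $p_C(v)$ in $C$ of order at most six are bounded by $Ke^{|v|^2/2}$. Also $\int e^{|\xi|^2/2}\,d\mu_n\le K(n+1)$. Therefore $\Phi$ differs from its Taylor polynomial of degree five at $C=0$ by at most $K(n+1)(m+1)\|C\|^6$.

It remains to identify the Taylor terms. The degree-$q$ Taylor term $p_C^{(q)}$ of $p_C$ is a polynomial in the real coordinates of $v$. For $U\in\mathcal P_i$ and $V\in\mathcal P_j$, its inner product with $U\otimes V$ is the degree-$q$ part of $\mathbb E[U(\xi)V(\eta)]$. By Wick's formula, this expectation vanishes for $i\ne j$ and is homogeneous of degree $i$ in $C$ for $i=j$. Hence $p_C^{(q)}\in\mathcal P_q\otimes\mathcal P_q$, and (11) gives
$$\int p_C^{(q)}\,d(\mu_n\otimes\mu_m)=\mathbb E[h_{n,q}(\xi)h_{m,q}(\eta)]=T_q .$$
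Finally, $T_0=\lambda_n\lambda_m$ and $T_1=T_3=T_5=0$. ∎

**Proof of Theorem 1(b) and (c).** By (2), for $l\ge j$ and $r\to0$,
$$d_{jl}(r)^2=\frac{l!}{j!\,((l-j)!)^2}\,r^{2(l-j)}\big(1+O(r^2)\big).$$
Let $m=n+k$ with $k\ge3$. Then (13) gives $T_2=\alpha_n\beta_m\,d_{n+1,m-1}^2+O(r^{2k-2})$. Moreover $\|C\|^4=O(r^{4k-8})$ and $4k-8\ge2k-2$. Proposition 5 now gives (b).

As $r\to\infty$, (2) gives
$$d_{jl}(r)^2=\frac{r^{2(j+l)}e^{-r^2}}{j!\,l!}\big(1+O(r^{-2})\big).$$
So the term $\alpha_n\alpha_md_{n+1,m+1}^2$ dominates (13), while $\|C\|^4$ is at most a polynomial times $e^{-2r^2}$. This gives (c). ∎

## 5. Proof of Theorem 2

As $\varepsilon\to0$, the vectors $D(\varepsilon u_j)e_j$, $j\in S$, converge to the orthonormal vectors $e_j$. Hence the density of $(X_j(\varepsilon u_j))_{j\in S}$ at the origin tends to $\pi^{-|S|}$. Let $Q_\varepsilon$ be the projection onto the orthogonal complement of these vectors. It converges in norm to the projection onto $\{e_j:j\in S\}^\perp$.

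Fix a closed disc containing all the $u_j$, and on this disc put
$$y_l(x)=Q_\varepsilon D(\varepsilon x)e_l,\qquad y_{-1}=0 .$$
Given $X_j(\varepsilon u_j)=0$ for all $j\in S$, the fields $X_l(\varepsilon x)$ have the joint law of the fields $W(y_l(x))$. We have $y_l(u_l)=0$ for $l\in S$, and (5) gives
$$\partial y_l=\varepsilon\sqrt{l+1}\,y_{l+1}+\tfrac12\varepsilon^2\bar x\,y_l,\qquad \bar\partial y_l=-\varepsilon\sqrt l\,y_{l-1}-\tfrac12\varepsilon^2x\,y_l.\tag{14}$$

*Step 1: $y_l=O(\varepsilon^{\tau_l})$ uniformly on the disc.* We show by induction on $p$ that $y_l=O(\varepsilon^p)$ whenever $\tau_l\ge p$. The case $p=0$ is clear.

Suppose $\tau_l\ge p+1$. Then $l\in S$, and each neighbour $l'\in\mathbb N_0$ of $l$ has $\tau_{l'}\ge p$. By (14), the gradient of $y_l$ is $O(\varepsilon^{p+1})$. Since $y_l(u_l)=0$, the same bound holds for $y_l$.

*Step 2: $\varepsilon^{-\tau_l}y_l$ converges uniformly to a limit $\phi_l$.* We use induction on $\tau_l$. If $\tau_l=0$, then $\phi_l=e_l$.

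If $\tau_l\ge1$, divide (14) by $\varepsilon^{\tau_l}$. By Step 1, only neighbours $l'$ with $\tau_{l'}=\tau_l-1$ contribute in the limit, and their terms converge by induction. So the gradient converges uniformly. The function $\varepsilon^{-\tau_l}y_l$ vanishes at $u_l$, so it converges too, and
$$\partial\phi_l=\sqrt{l+1}\,\phi_{l+1}\mathbf 1_{\{\tau_{l+1}<\tau_l\}},\qquad \bar\partial\phi_l=-\sqrt l\,\phi_{l-1}\mathbf 1_{\{\tau_{l-1}<\tau_l\}},\qquad \phi_l(u_l)=0.\tag{15}$$
For $l=0$ the middle equation means $\bar\partial\phi_0=0$.

*Step 3: the limits of the Jacobians.* Fix $j\in S$ and let $\tau=\tau_j$.

Suppose $j+\tau\notin S$. Then $\tau_l=j+\tau-l$ for $j\le l\le j+\tau$. By (15), for $j<l<j+\tau$ the function $\phi_l$ is the holomorphic primitive of $\sqrt{l+1}\,\phi_{l+1}$ that vanishes at $u_l$. Therefore
$$\varepsilon^{1-\tau}\sqrt{j+1}\;y_{j+1}(u_j)\to\sqrt{(j+\tau)!/j!}\;\,G(u_j;u_{j+1},\dots,u_{j+\tau-1})\,e_{j+\tau}.$$
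If instead $j+\tau\in S$, then $\tau_{j+1}\ge\tau$, and the left side tends to $0$ by Step 1.

In the same way, using antiholomorphic primitives,
$$\varepsilon^{1-\tau}\sqrt j\;y_{j-1}(u_j)\to(-1)^{\tau-1}\sqrt{j!/(j-\tau)!}\;\,\overline{G(u_j;u_{j-1},\dots,u_{j-\tau+1})}\,e_{j-\tau}$$
if $j-\tau\in\mathbb N_0\setminus S$. Otherwise the left side tends to $0$.

Convergence of vectors $v$ in $\ell^2$ implies convergence of $W(v)$ in every $L^p$ with $p<\infty$. In this realization of the conditioned fields we thus have
$$\varepsilon^{-2(\tau_j-1)}J_j(\varepsilon u_j)\to c_j^+|\zeta_{j+\tau_j}|^2-c_j^-|\zeta_{j-\tau_j}|^2$$
in every such $L^p$. The stated limit follows from Hölder's inequality and the Kac–Rice formula for the field $(z_j)_{j\in S}\mapsto(X_j(z_j))_{j\in S}$.

For each $j$, at least one of $j\pm\tau_j$ lies in $\mathbb N_0\setminus S$. The polynomial $G(x;x_1,\dots,x_p)$ is nonzero, since its leading term in $x$ is $x^p/p!$. So for $u$ outside a proper algebraic set, every factor in the product is almost surely positive. ∎

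## 6. Proof of Theorem 3

By Proposition 5 and (2), $g_{n,m}(|z|)-1$ is integrable. Put $B=\{|z|<R\}$. The definition of joint intensity gives
$$\operatorname{Cov}(N_n(R),N_m(R))=\delta_{nm}\frac{\lambda_n}\pi|B|+\frac{\lambda_n\lambda_m}{\pi^2}\iint_{B\times B}\big(g_{n,m}(|z-z'|)-1\big)\,dz\,dz',$$
and (1) follows by dominated convergence.

By (4) and (13),
$$\int T_2(|z|)\,dz=\pi(\alpha_n+\beta_n-\lambda_n)(\alpha_m+\beta_m-\lambda_m)=0.$$
By (7), $\int\|C(|z|)\|^6\,dz\le K/m$ for $m\geq1$. Integrating Proposition 5 therefore gives
$$\sigma_{n,m}=\frac1{\pi^2}\int_{\mathbb C}T_4(|z|)\,dz+O(n),\qquad\text{uniformly in }1\le n\le m.\tag{16}$$

### 6.1 The fourth-order term in closed form

Let $w_l=\binom{2l}l4^{-l}$ for $l\ge0$, and $w_l=0$ for $l<0$. For $n\ge1$ and $0\le l\le n$, put
$$q_n(l)=(2l-n)(4n-4l+1)+n(n+1)\Big(1+\frac{3}{4(n-l+1)(2n-2l-1)}\Big),$$
$$v_n(l)=\frac{4n(n+1)}{(2n+1)^3}\,w_l\,w_{n-l}\,q_n(l).\tag{17}$$
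Also put $v_n(n+1)=\gamma_nw_{n+1}$, and $v_n(l)=0$ for $l>n+1$. For example, $v_1=(-\frac13,\frac29,\frac19,0,\dots)$.

**Proposition 6.** For $n,m\ge1$ we have $\sum_lv_n(l)=0$ and
$$\int_{\mathbb C}\mathbb E[H_{n,4}(0)H_{m,4}(z)]\,dz=\frac\pi2\sum_{l\ge0}v_n(l)\,v_m(l).$$

*Proof.* Consider the unit vectors
$$\psi_{jk}=\frac{e_j\otimes e_k+e_k\otimes e_j}{\sqrt{2(1+\delta_{jk})}}.$$
The variable $Y_{jk}$ is the Wick product $:\!X_jX_k\overline{X_j}\,\overline{X_k}\!:$ divided by $1+\delta_{jk}$. Wick's formula gives
$$\mathbb E[Y_{jk}(0)Y_{j'k'}(z)]=\frac{|d_{jj'}d_{kk'}+d_{jk'}d_{kj'}|^2}{(1+\delta_{jk})(1+\delta_{j'k'})}=\big|\langle\psi_{jk},(D(z)\otimes D(z))\psi_{j'k'}\rangle\big|^2 .$$

Realize the tensor product as the Bargmann space in two variables $x_1,x_2$. Make the unitary change of variables $x_\pm=(x_1\pm x_2)/\sqrt2$. By (3), $D(z)\otimes D(z)$ acts as $D(\sqrt2z)$ in $x_+$ and as the identity in $x_-$.

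The polynomial $\psi_{jk}$ is homogeneous of degree $j+k$ and even in $x_-$. So we can write
$$\psi_{jk}=\sum_l\omega_{jk}(l)\,\frac{x_+^{j+k-2l}\,x_-^{2l}}{\sqrt{(j+k-2l)!\,(2l)!}}$$
with real coefficients. Put $p_{jk}(l)=\omega_{jk}(l)^2$, so that $\sum_lp_{jk}(l)=1$. The inner product above equals
$$\sum_l\omega_{jk}(l)\,\omega_{j'k'}(l)\,d_{j+k-2l,\;j'+k'-2l}(\sqrt2z).$$
By (4), the terms of this sum are orthogonal in $L^2(\mathbb C)$. Hence
$$\int_{\mathbb C}\mathbb E[Y_{jk}(0)Y_{j'k'}(z)]\,dz=\frac\pi2\sum_lp_{jk}(l)\,p_{j'k'}(l).$$

In view of (12), it remains to show that
$$v_n=\lambda_np_{nn}-\alpha_np_{n,n+1}-\beta_np_{n-1,n}+\gamma_n\big(p_{n+1,n+1}+p_{n-1,n-1}-2p_{n-1,n+1}\big).\tag{18}$$
This will also give $\sum_lv_n(l)=\lambda_n-\alpha_n-\beta_n=0$.

In the new variables,
$$\psi_{nn}=\frac{(x_+^2-x_-^2)^n}{2^nn!},\qquad \psi_{n,n+1}=\frac{x_+\psi_{nn}}{\sqrt{n+1}},\qquad \psi_{n-1,n+1}=\frac{(x_+^2-x_-^2)^{n-1}(x_+^2+x_-^2)}{2^{n-1}\sqrt{2(n-1)!\,(n+1)!}}.$$
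Let $0\le l\le n$ and $j=n-l$. Expand by the binomial theorem, using
$$\binom{n-1}l-\binom{n-1}{l-1}=\frac{n-2l}n\binom nl,\qquad (2j-1)w_{j-1}=2jw_j.$$
We find $p_{nn}(l)=w_lw_j$ and
$$\frac{p_{n,n+1}(l)}{w_lw_j}=\frac{2j+1}{n+1},\qquad \frac{p_{n-1,n}(l)}{w_lw_j}=\frac{2j}n,\qquad \frac{p_{n-1,n+1}(l)}{w_lw_j}=\frac{2(2l-n)^2}{n(n+1)},$$
$$\frac{p_{n+1,n+1}(l)+p_{n-1,n-1}(l)}{w_lw_j}=\frac{w_{j+1}+w_{j-1}}{w_j}=2+\frac3{2(j+1)(2j-1)} .$$

Since $\lambda_n=\alpha_n+\beta_n$, the first three terms of (18), divided by $w_lw_j$, sum to
$$(2l-n)\Big(\frac{\alpha_n}{n+1}+\frac{\beta_n}n\Big)=(2l-n)\frac{4n(n+1)}{(2n+1)^2}.$$
Adding the $\gamma_n$ terms gives (17). For $l=n+1$, only $p_{n+1,n+1}(l)=w_{n+1}$ contributes. For $l>n+1$, nothing contributes. ∎

Combining Proposition 6 with (16), we have
$$\sigma_{n,m}=\frac1{2\pi}\sum_lv_n(l)v_m(l)+O(n),\qquad\text{uniformly in }1\le n\le m.\tag{19}$$

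### 6.2 Proof of part (a)

Let $P(x)=-\frac32+6x-4x^2$, so that $P(0)=-\frac32$ and $P(1)=\frac12$. By (17),
$$v_n(l)=n\,w_lw_{n-l}\Big[P(l/n)+O\Big(\frac1{n-l+1}\Big)\Big],\qquad0\le l\le n.\tag{20}$$
Stirling's formula gives $w_l=(\pi l)^{-1/2}(1+O(1/l))$ for $l\geq1$. In particular, $|v_n(l)|\le K\sqrt n$ for all $l$. So the indices $l=0,n,n+1$ contribute $O(\sqrt{nm})$ to the sum in (19).

The other indices contribute $\pi^{-2}\sqrt{nm}\sum_{l=1}^{n-1}a_l$, where
$$a_l=\frac1l\sqrt{\frac{nm}{(n-l)(m-l)}}\;\Big[P(l/n)P(l/m)+O\Big(\frac1l+\frac1{n-l}\Big)\Big].$$

For $l\le n/2$ we have $a_l=\frac9{4l}+O(n^{-1}+l^{-2})$. These terms sum to $\frac94\log n+O(1)$.

For $l>n/2$, put $j=n-l$ and $k=m-n$. We claim that these terms sum to $\frac14\log\frac m{k+1}+O(1)$.

If $m\ge2n$, then $|a_l|\le K(nj)^{-1/2}$. Both the sum and $\log\frac m{k+1}$ are then $O(1)$, so the claim holds.

If $m<2n$, then
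$$a_l=\frac1{\sqrt{j(j+k)}}\Big[\frac14+O\Big(\frac{j+k}n+\frac1j\Big)\Big]=\frac1{4\sqrt{j(j+k)}}+O\Big(\frac1{\sqrt{nj}}+\frac1{j^2}\Big).$$
The errors sum to $O(1)$, and so do the main terms with $j\le k+1$. For $j>k+1$ the main term is $\frac1{4j}+O(k/j^2)$. Summing over $k+1<j<n/2$ and using $k+1\le n\le m<2n$ proves the claim.

Altogether,
$$\sum_lv_n(l)v_m(l)=\frac{\sqrt{nm}}{4\pi^2}\Big(9\log n+\log\frac m{m-n+1}+O(1)\Big).$$
Since $n\le\sqrt{nm}$, (19) gives (a). ∎

### 6.3 Proof of part (b)

Fix $n$. For $l\le n+1$ and $m\to\infty$, (20) gives $v_m(l)=-\frac32\sqrt{m/\pi}\;w_l+O_n(1)$. By (19),
$$\sigma_{n,m}=c_n\sqrt m+O_n(1),\qquad c_n=-\frac3{4\pi^{3/2}}\sum_lw_l\,v_n(l).$$

We show that $c_n>0$. For $n/2\le l\le n$, the first summand of $q_n(l)$ is nonnegative and the second is at least $n(n+1)/4$. Also $v_n(n+1)>0$. For $l<n/2$, both summands of $q_n(l)$ increase with $l$. So there is $l_0\le n$ such that $v_n(l)\le0$ for $l<l_0$, and $v_n(l)>0$ for $l_0\le l\le n+1$.

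Since $w_l$ is strictly decreasing and $\sum_lv_n(l)=0$,
$$\sum_lw_lv_n(l)=\sum_l(w_l-w_{l_0})\,v_n(l)<0 .$$
Thus $c_n>0$.

By (a), there is $n_0$ such that $\sigma_{n,m}>0$ whenever $m\ge n\ge n_0$. For each $1\le n<n_0$, we have just shown that $\sigma_{n,m}>0$ for all large $m$. This leaves only finitely many pairs. ∎

### 6.4 Proof of part (c)

Let $U=H_{m,4}(z')$, which belongs to the fourth Wiener chaos. Then $\mathbb E[U\mid\xi_n(z)=\xi]$, as a function of $\xi$, belongs to $\mathcal P_4$ [Ja, Chapter 4]. The weighted Kac–Rice formula and (11) give
$$\mathbb E[N_n(R)\,U]=\frac1\pi\int_B\int\mathbb E[U\mid\xi_n(z)=\xi]\,\mu_n(d\xi)\,dz=\frac1\pi\int_B\mathbb E[H_{n,4}(z)\,U]\,dz.\tag{21}$$

For real numbers $t_1,\dots,t_p$, not all zero, put
$$Z=\sum_nt_nN_n(R),\qquad Z_4=\frac1\pi\sum_nt_n\int_BH_{n,4}(z)\,dz .$$
Integrating (21) over $z'\in B$ shows that $\operatorname{Cov}(Z,Z_4)=\operatorname{Var}Z_4$. Hence $\operatorname{Var}Z\ge\operatorname{Var}Z_4$. Divide by $|B|$, let $R\to\infty$, and apply Proposition 6 to get
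$$\sum_{n,m}t_nt_m\,\sigma_{n,m}\ge\frac1{2\pi}\sum_{l\ge0}\Big(\sum_nt_nv_n(l)\Big)^2 .$$

Let $k$ be the largest index with $t_k\ne0$. Since $v_n(k+1)=0$ for $n<k$, the term $l=k+1$ equals $(t_k\gamma_kw_{k+1})^2$, which is positive. ∎
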